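\documentclass[11pt]{article}

\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[reqno]{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Rotating soliton clusters for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{minipage}{12cm}
{\small {\bf Abstract:} We construct rigidly rotating multi-soliton bound states of
\[
i\partial_t\psi+\Delta\psi+\psi\log|\psi|^2=0\quad\text{in}\ \ \R\times\R^2,
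\]
with no external potential. A ring of $k$ distant Gaussons whose phase winds $m$ times, $|m|\le k/2$, can rotate rigidly if and only if $|m|\le k/4$. This is the threshold that Desyatnikov and Kivshar predicted for soliton clusters in 2002. We find the size of the ring in terms of its angular velocity, and we also obtain rotating chains of any length and rotating clusters with no symmetry.}
\end{minipage}

\section{Introduction and main results}

This paper concerns rotating waves of the logarithmic Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_t\psi+\Delta\psi+\psi\log|\psi|^2=0\quad\text{in}\ \ \R\times\R^2.
\end{equation}
The equation was proposed in \cite{BM} and is globally well posed in its energy space \cite{CH}. Its basic soliton is the Gausson $U(x)=e^{1-|x|^2/2}$. Let $\mathcal R_\alpha$ be the rotation by the angle $\alpha$, and let $x^\perp=(-x_2,x_1)$. A rotating wave with angular velocity $2\eps$ is a solution $\psi(t,x)=u(\mathcal R_{-2\eps t}x)$. The equation for its profile is
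\begin{equation}\label{main}
-\Delta u+2i\eps\,x^\perp\cdot\nabla u=u\log|u|^2,\qquad u\in H^1(\R^2,\C).
\end{equation}
An additional factor $e^{i\omega t}$ would only multiply $u$ by a constant.

Whether several solitons of a scalar, translation invariant Schr\"odinger equation can orbit one another forever is an old question of nonlinear optics. Spiraling pairs were suggested in \cite{PSM}. Desyatnikov and Kivshar \cite{DK} considered $k$ solitons on a regular polygon, with phase jump $\vartheta=2\pi m/k$ between neighbors. From a Gaussian ansatz and simulations in a saturable medium, they predicted a rotating bound state for $0<|\vartheta|\le\pi/2$ and an expanding ring for $\pi/2<|\vartheta|\le\pi$. Rotating waves with several peaks are now called azimuthons \cite{DSK}, and they have been studied by formal and numerical methods (see e.g.\ \cite{SGK}). We know of no proof that such a bound state exists for any nonlinearity.

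For \eqref{NLS}, the localized solutions known so far are standing waves \cite{dAMS} and time-dependent Gaussians, which have a single peak \cite{BM,F1}. Ferriere \cite{F2} built multi-solitons from Gaussians with distinct velocities, so that the peaks separate; see \cite{Be} for perturbed nonlinearities. He also showed that a sum of distant Gaussians at rest persists for a long but finite time \cite{F1}. Rotating states have been studied in the presence of a trap, for instance in \cite{BS,Di}.

To state our results, we call a family $u_\eps$ of solutions of \eqref{main} a \emph{cluster} with centers $a_{j,\eps}\in\R^2$ and phases $\beta_j\in\R$, $1\le j\le k$, if the following hold as $\eps\to0$:
\begin{itemize}
\item[(C1)] $|a_{j,\eps}-a_{l,\eps}|\to\infty$ for $j\ne l$, and $u_\eps-\sum_je^{i\beta_j}U(\cdot-a_{j,\eps})\to0$ in $H^1\cap L^\infty$;
\item[(C2)] $|u_\eps|$ has exactly $k$ positive local maxima, one at distance $o(1)$ from each $a_{j,\eps}$;
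\item[(C3)] $|u_\eps(x)|\le20k\exp\{-\frac1{32}\min_j|x-a_{j,\eps}|^2\}$ for $x\in\R^2$.
\end{itemize}
Put $\mathbf e_j=\mathcal R_{2\pi j/k}(1,0)$, and let $c_2=2$ and $c_k=4\sin^2(\pi/k)$ for $k\ge3$. We begin with the existence of rings.

\begin{theorem}\label{th1}
Let $k\ge2$ and $m$ be integers with $|m|\le k/4$, and let $\vartheta=2\pi m/k$. There is $\eps_0>0$ such that for $0<|\eps|<\eps_0$ equation \eqref{main} has a solution $u_\eps$ with the following properties.
\begin{itemize}
\item[(i)] $u_\eps$ is a cluster with centers $R_\eps\mathbf e_j$ and phases $j\vartheta$.
\item[(ii)] $u_\eps(\mathcal R_{2\pi/k}x)=e^{i\vartheta}u_\eps(x)$. If $k\ge3$, then $u_\eps$ does not vanish on the sides of the polygon with vertices $R_\eps\mathbf e_j$, and its winding number along them is $m$.
\item[(iii)] The side length $d_\eps=2R_\eps\sin(\pi/k)$ satisfies
\[
\eps^2=(1+o(1))\,\frac{c_k}{2\sqrt\pi}\Big(d_\eps\cos\vartheta+\frac{\pi}{d_\eps}\Big)e^{-d_\eps^2/4}\quad\text{as}\ \ \eps\to0.
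\]
\end{itemize}
\end{theorem}

The case $k=2$, $m=0$ is a pair of Gaussons on a circular orbit. The theorem includes the endpoint $|m|=k/4$, and so the four-soliton ring of charge one singled out in \cite{DK}. At the endpoint the leading interaction vanishes, and the ring is held together by a force that is smaller by a factor $d_\eps^{-2}$. Beyond the endpoint there are no such rings, whatever the angular velocity, even among solutions with no symmetry and no pointwise decay.

\begin{theorem}\label{th2}
Let $k\ge2$ and $m$ be integers with $k/4<|m|\le k/2$, and let $\vartheta=2\pi m/k$. There are $R_*,c_*>0$ such that for all $\eps\in\R$ and $R\ge R_*$, every solution $u$ of \eqref{main} satisfies
\[
\Big\|u-\sum_{j=1}^ke^{ij\vartheta}U(\cdot-R\mathbf e_j)\Big\|_{H^1}\ge c_*.
\]
\end{theorem}

\begin{remark}
Theorems \ref{th1} and \ref{th2} establish the threshold of \cite{DK} for the logarithmic nonlinearity and well separated solitons. We make no claim about the saturable model simulated there, or about stability. In \cite{DK} the solitons are launched with no orbital velocity, which is why the in-phase ring collapses there.
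\end{remark}

Let us describe the obstacles. With $D=\nabla-i\eps x^\perp$, equation \eqref{main} reads
\begin{equation}\label{mag}
-D^2u-\eps^2|x|^2u=u\log|u|^2.
\end{equation}
The centrifugal potential $-\eps^2|x|^2$ is unbounded below. On the $n$-th angular harmonic the linear part acts as $-\Delta-2\eps n$, so its spectrum is the whole real line for every $\eps\ne0$. For a smooth nonlinearity one therefore expects a rotating cluster to radiate. Moreover, the nonlinearity in \eqref{mag} is not Lipschitz at $0$, while a solution with $m\ne0$ must have zeros.

The first obstacle is removed by an idea of C.~Zhang and X.~Zhang \cite{ZZ}, who found positive single-peak solutions for potentials such as $-\eps^2|x|^2$, without the magnetic term. They let the true potential act only where $u$ lies below a Gaussian barrier, and they use a confining potential above the barrier. The singularity of the logarithm then forces the solution to stay below the barrier. We apply this idea to the centrifugal potential, with a barrier centered on the whole cluster.

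For the second obstacle, we truncate by the projection of $\C$ onto a disc. The modified nonlinearity then satisfies a one-sided estimate with a confining weight. This is enough for a degree argument, and it is accurate enough to detect the weak force at $|m|=k/4$. The general scheme is the finite dimensional reduction of \cite{FW}. The balance of attraction against a repulsive potential is the mechanism behind the clusters of Kang and Wei \cite{KW}. For standing waves with several peaks in logarithmic equations with external potentials, see \cite{LN,TZ,WY,ZZ2}.

The method does not depend on symmetry. Let $b=(b_1,\dots,b_k)\in(\R^2)^k$ satisfy $\min_{j\ne l}|b_j-b_l|=1$. Write $j\sim l$ if $|b_j-b_l|=1$, and let $\mathcal E$ be the set of these unordered pairs. With $\mathcal E$ fixed, define a map $\mathcal B$ from $\R^{2k}\times\R^k\times\R^{\mathcal E}$ to itself, whose three blocks at $(b',\beta',\kappa')$ are
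\[
b'_j+\sum_{l\sim j}\kappa'_{jl}\cos(\beta'_l-\beta'_j)(b'_l-b'_j),\qquad
\sum_{l\sim j}\kappa'_{jl}\sin(\beta'_l-\beta'_j),\qquad |b'_j-b'_l|-1.
\]
We assume that there are $\beta$ and $\kappa$ such that
\begin{itemize}
\item[(B1)] $\mathcal B(b,\beta,\kappa)=0$, and $\kappa_{jl}>0$ for $j\sim l$;
\item[(B2)] the kernel of $\mathcal B'(b,\beta,\kappa)$ is spanned by $(b^\perp,0,0)$ and $(0,\mathbf1,0)$, where $b^\perp=(b_j^\perp)_j$ and $\mathbf 1=(1,\dots,1)$.
\end{itemize}
These conditions are modeled on the balanced networks used in \cite{AMPW} for static solutions. Set
\[
\gamma(r)=\frac{r}{2\sqrt\pi}e^{-r^2/4},\qquad L_\eps=2\sqrt{\log\eps^{-2}}.
\]

\begin{theorem}\label{th3}
Under (B1) and (B2), equation \eqref{main} has, for all small $\eps\ne0$, a cluster solution with phases $\beta_j$ and centers $a_{j,\eps}$ such that, as $\eps\to0$,
\[
a_{j,\eps}/L_\eps\to b_j,\qquad \eps^{-2}\gamma(|a_{j,\eps}-a_{l,\eps}|)\to\kappa_{jl}\quad\text{for}\ \ j\sim l.
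\]
\end{theorem}

Section \ref{sec2} introduces the modified problem, solves it, and computes the forces between the Gaussons. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} contain the proofs of the three theorems. The appendix verifies (B1) and (B2) for straight chains and for an asymmetric cluster of $16$ Gaussons. It also treats higher dimensions and a consequence for soliton resolution.

\begin{notation}
Function spaces consist of complex functions on $\R^2$ and are regarded as real spaces. We write $|\cdot|_q$ for the $L^q$ norm and $\langle u,v\rangle=\Re\int u\bar v$, with the same symbol for duality. The open disc with center $x$ and radius $r$ is $B(x,r)$. We set $f(z)=z\log|z|^2$, $\ell(r)=\log(1+r)$ and $r^+=\max\{r,0\}$. The positive constants $C,c$ may change from line to line.
\end{notation}

\section{Modified problem and preliminaries}\label{sec2}

Fix $k\ge2$ and $K>0$. For a configuration $p=(a,\theta)\in(\R^2)^k\times\R^k$ put
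\begin{gather*}
y_j=x-a_j,\qquad \rho(x)=\min_j|y_j|,\qquad d_{jl}=|a_j-a_l|,\qquad d=\min_{j\ne l}d_{jl},\\
\delta=d^{-1/2}e^{-d^2/8},\qquad \sigma=\delta+\eps^2d.
\end{gather*}
In this section we work in the regime
\begin{equation}\label{regime}
\max_j|a_j|\le Kd,\qquad d\to\infty,\qquad \eps d\to0.
\end{equation}
That is, each statement is made for $d^{-1}+|\eps|d$ small enough, $o(1)$ tends to zero with this quantity, and constants do not depend on $\eps$ or $p$. In particular,
\begin{equation}\label{small}
\eps^2|x|^2\le o(1)(1+\rho^2),\qquad \sigma^2\le2\delta^2+o(\eps^2),\qquad \gamma(d)=\frac{d^2\delta^2}{2\sqrt\pi}.
\end{equation}
On $\Sigma=\{w\in H^1:|x|w\in L^2\}$ we use the norm
\[
\|w\|^2=\int_{\R^2}|Dw|^2+(1+\rho^2)|w|^2.
\]
By \eqref{small}, $\|w\|_{H^1}\le C\|w\|$. The embedding $\Sigma\subset L^q$ is compact for $1<q<\infty$, by Rellich's theorem and H\"older's inequality. We shall use Kato's inequality \cite{Ka}: if $w\in H^2_{\rm loc}$, then $\Delta|w|\ge\Re(\overline{\operatorname{sgn}w}\,D^2w)$ in the sense of distributions, where $\operatorname{sgn}w=w/|w|$ and $\operatorname{sgn}0=0$.

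For $z\ne0$ the real derivative of $f$ is $f'(z)\zeta=\zeta\log|z|^2+2z\Re(\zeta/z)$. Since $f(zs)=sf(z)+zf(s)$, we have
\begin{equation}\label{taylor}
f(z+\zeta)=f(z)+f'(z)\zeta+zG(\zeta/z),\qquad G(s):=f(1+s)-2\Re s.
\end{equation}
Part (iii) of the next lemma is an inequality in the style of \cite{BL}. It replaces the Lipschitz bound that $G$ lacks at $s=-1$.

\begin{lemma}\label{lemG}
For $z\ne z'$ and $s,t$ in $\C$ we have:
\begin{itemize}
\item[(i)] $\Re\big[(f(z)-f(z'))\overline{(z-z')}\big]\le\big(2+2\log\max\{|z|,|z'|\}\big)|z-z'|^2$;
\item[(ii)] $|G(s)|\le C|s|\,\ell(|s|)$;
\item[(iii)] for each $\eta>0$, $|G(s+t)-G(s)|\le\eta\,\ell(|s|)^2+C_\eta|t|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $f'(z)$ is symmetric, with eigenvalues $\log|z|^2$ and $2+\log|z|^2$. Integration along a segment gives (i). Part (ii) holds because $G$ is continuous, is $O(|s|^2)$ at $0$, and is $O(|s|\log|s|)$ at infinity.

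For (iii), choose $r\in(0,\frac14)$ so that $G$ oscillates by at most $\eta\,\ell(\frac12)^2$ on $B(-1,2r)$. Outside $B(-1,r)$ we have $|G'(s)|\le C_r\ell(|s|)$. If the segment $[s,s+t]$ misses $B(-1,r)$, the left side of (iii) is thus at most $C_r|t|(\ell(|s|)+|t|)$, and we use Young's inequality. Suppose that the segment meets $B(-1,r)$. If $|t|\le r$, both endpoints lie in $B(-1,2r)$ and $|s|\ge\frac12$, so the choice of $r$ applies. If $|t|>r$, then $|s|,|s+t|\le C_r|t|$, and we use (ii).
\end{proof}

Let $H=-D^2-\eps^2|x|^2$ and $S(u)=Hu-f(u)$, so that \eqref{main} is $S(u)=0$. Our approximate solution is
\[
W=\sum_{j=1}^kW_j,\qquad W_j(x)=\exp\Big\{i\theta_j+i\eps a_j^\perp\cdot x-\frac{\eps^2|a_j|^2}2\Big\}U(y_j).
\]
From $DW_j=-(y_j+i\eps y_j^\perp)W_j$ we get
\begin{equation}\label{Ej}
E_j:=S(W_j)=-2\eps^2(a_j\cdot y_j)W_j.
\end{equation}
Define $Z_{j,0}=iW_j$, $(Z_{j,1},Z_{j,2})=y_jW_j$, and the symmetric operator $\mathcal L_j=H-f'(W_j)$. The same computation gives
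\begin{equation}\label{LZ}
\mathcal L_j(iW_j)=iE_j,\qquad \mathcal L_j(y_jW_j)=y_jE_j+2i\eps y_j^\perp W_j.
\end{equation}
For $j\ne l$, let $\mathbf n=(a_l-a_j)/d_{jl}$ and write $x=\frac12(a_j+a_l)+\xi_1\mathbf n+\xi_2\mathbf n^\perp$. Then
\begin{equation}\label{pair}
\begin{gathered}
|W_j||W_l|=(1+o(1))e^{2-d_{jl}^2/4-|\xi|^2},\qquad W_l/W_j=e^{\tau+i\alpha},\\
\tau=d_{jl}\xi_1+o(1),\qquad \alpha=\alpha_{jl}+\eps d_{jl}\xi_2,\qquad \alpha_{jl}:=\theta_l-\theta_j+\eps a_l^\perp\cdot a_j,
\end{gathered}
\end{equation}
where the terms $o(1)$ do not depend on $x$. Consequently
\begin{equation}\label{layer}
\int_{\R^2}|W_j||W_l|e^{-|\tau|/2}\le C\delta^2.
\end{equation}

\begin{lemma}\label{lemE}
The error $E=S(W)$ satisfies $|E|_2\le C\sigma$.
\end{lemma}
\begin{proof}
We have $E=\sum_jE_j-(f(W)-\sum_jf(W_j))$ and $|E_j|_2\le C\eps^2d$. At a given point choose $j$ with $|W_j|$ largest, and put $s_l=W_l/W_j$. Then
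\[
f(W)-\sum_lf(W_l)=W_j\Big(f\Big(1+\sum_{l\ne j}s_l\Big)-\sum_{l\ne j}f(s_l)\Big).
\]
Since $|s_l|\le1$, the square of its modulus is at most
\[
C\sum_{l\ne j}|W_l|^2(1+|\tau|)^2\le C\sum_{l\ne j}|W_j||W_l|e^{-|\tau|/2},
\]
where $\tau=\log|s_l|$. Now apply \eqref{layer}.
\end{proof}

We now modify the equation, following the idea of \cite{ZZ}. Let
\[
\phi(x)=20k\,e^{-\rho(x)^2/32},\qquad\text{so that}\quad |W|\le\phi/4.
\]
Let $\Pi z=\min\{|z|,\phi(x)\}\operatorname{sgn}z$ be the projection of $\C$ onto the closed disc of radius $\phi(x)$, and define
\begin{gather*}
g(x,z)=f(z)+\eps^2|x|^2\,\Pi z-\rho^2(z-\Pi z),\\
\widetilde S(u)=-D^2u-g(x,u)=S(u)+(\rho^2+\eps^2|x|^2)(u-\Pi u).
\end{gather*}
Thus $\widetilde S(u)=S(u)$ wherever $|u|\le\phi$. Let $\chi_j$ be the characteristic function of $B(a_j,1)$, and put
\[
Pw=\sum_{j=1}^k\sum_{\nu=0}^2\langle w,\chi_jZ_{j,\nu}\rangle\chi_jZ_{j,\nu}.
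\]
The modified problem is
\begin{equation}\label{mod}
\widetilde S(W+w)+Pw=0,\qquad w\in\Sigma.
\end{equation}
With $N(z)=g(x,W+z)-g(x,W)$ it becomes $-D^2w-N(w)+Pw=-E$. For the degree argument we deform $N$ to its odd part:
\[
N_t(z)=\Big(1-\frac t2\Big)N(z)-\frac t2N(-z),\qquad t\in[0,1].
\]

\begin{lemma}\label{lemN}
For $t\in[0,1]$ and $z\in\C$ we have:
\begin{itemize}
\item[(i)] $\Re(N_t(z)\bar z)\le(C+C|z|-c\rho^2)|z|^2$ in $\R^2$;
\item[(ii)] $|N_t(z)-f'(W_j)z|\le o(1)|z|+C_r|z|^2$ in $B(a_j,r)$, for each fixed $r$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to take $t=0$. Put $u=W+z$. Since $\Pi$ is $1$-Lipschitz, the second term of $g$ contributes at most $o(1)(1+\rho^2)|z|^2$ to (i), and the contribution of the third is nonpositive. If $|u|\le2\phi$, Lemma \ref{lemG} (i) bounds the contribution of $f$ by $(C-\rho^2/16)|z|^2$. If $|u|>2\phi$, then $|W|\le|z|/7$. In this case $f$ contributes at most $C(1+|z|)|z|^2$, and the third term contributes
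\[
-\rho^2\Big(1-\frac\phi{|u|}\Big)\Re(u\bar z)\le-\frac37\rho^2|z|^2.
\]
This proves (i). In $B(a_j,r)$, $|W_j|$ is bounded below and $W=W_j+o(1)$. So (ii) follows from Taylor's formula when $|z|$ is below a constant depending on $r$. For the remaining $z$, both terms on the left of (ii) are at most $C_r|z|^2$ in modulus.
\end{proof}

\begin{proposition}\label{apriori}
There are $r_0,C>0$ with the following property. If $t\in[0,1]$, $\|w\|\le r_0$ and
\[
-D^2w-N_t(w)+Pw=h\in L^2,
\]
then $\|w\|+|w|_\infty\le C|h|_2$.
\end{proposition}
\begin{proof}
If the bound for $\|w\|$ fails, there is a sequence satisfying \eqref{regime} along which $0<\|w\|\to0$ and $|h|_2=o(\|w\|)$. Fix $j$. Along a subsequence, the functions
\[
y\mapsto\|w\|^{-1}e^{-i\theta_j-i\eps a_j^\perp\cdot y}\,w(a_j+y)
\]
converge to some $v$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. As $\rho=|y_j|$ on $B(a_j,d/2)$, we have $v\in\Sigma$. Let $Z_0=iU$, $(Z_1,Z_2)=yU$, and let $\chi$ be the characteristic function of the unit disc. By Lemma \ref{lemN} (ii),
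\[
\mathcal Lv+\sum_{\nu=0}^2\langle v,\chi Z_\nu\rangle\chi Z_\nu=0,\qquad \mathcal Lv:=-\Delta v+(|y|^2-2)v-2\Re v.
\]
The eigenspaces of $-\Delta+|y|^2$ for the eigenvalues $2$ and $4$ are spanned by $U$ and by the components of $yU$, respectively. Hence the kernel of $\mathcal L$ in $\Sigma$ is spanned by $Z_0,Z_1,Z_2$ (cf.\ \cite{dAMS}). Testing with $Z_\nu$ gives $\langle v,\chi Z_\nu\rangle=0$ for each $\nu$. So $\mathcal Lv=0$, and then $v=0$.

Thus $\int_{\{\rho\le r\}}|w|^2=o(\|w\|^2)$ for every fixed $r$. Test the equation with $w$, and use $\langle Pw,w\rangle\ge0$ and Lemma \ref{lemN} (i). For a large fixed $r$ we obtain
\[
c\|w\|^2\le C\int_{\{\rho\le r\}}|w|^2+C\|w\|^3+|h|_2\|w\|=o(\|w\|^2),
\]
a contradiction. Next, Kato's inequality and Lemma \ref{lemN} (i) give
\[
(1-\Delta)|w|\le C|w|+C|w|^2+|Pw|+|h|.
\]
The right side has $L^2$ norm at most $C|h|_2$. The integral kernel of $(1-\Delta)^{-1}$ is positive and belongs to $L^2(\R^2)$, so the bound for $|w|_\infty$ follows.
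\end{proof}

The next lemma is a local form of the Gaussian decay estimate in \cite[Section 3]{ZZ}. It is the step at which the logarithm overcomes the centrifugal potential.

\begin{lemma}\label{decay}
Let $B=B(x_0,r)$, $u\in H^1(B)$ and $|u|\le e^{-1}$ in $B$. Assume either that $\widetilde S(u)=0$ in $B$, or that $S(u)=0$ and $|\eps x|\le1$ in $B$. Then
\[
-\Delta|u|\le|u|\log|u|\quad\text{in}\ \ B,\qquad |u(x_0)|\le e^{-r^2/16}.
\]
\end{lemma}
\begin{proof}
Put $v=|u|$. Let $s=\min\{v,\phi\}$ in the first case and $s=v$ in the second. By Kato's inequality, $-\Delta v\le2v\log v+\eps^2|x|^2s$. The function $-t\log t$ increases on $[0,e^{-1}]$. So in the first case \eqref{small} gives
\[
-v\log v\ge-s\log s\ge s\max\{1,-\log\phi\}\ge c(1+\rho^2)s\ge\eps^2|x|^2s.
\]
In the second case $-v\log v\ge v\ge\eps^2|x|^2s$. This proves the differential inequality.

The function $\omega=(r^2-|x-x_0|^2)^2/(16r^2)$ satisfies $|\nabla\omega|^2\le\omega$ and $\Delta\omega\ge-\frac12$ in $B$. Hence $\Psi=e^{-1-\omega}$ satisfies $-\Delta\Psi\ge\Psi\log\Psi$ in $B$, and $\Psi=e^{-1}$ on $\partial B$. Testing the difference of the two inequalities with $(v-\Psi)^+\in H_0^1(B)$ yields
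\[
\int_B|\nabla(v-\Psi)^+|^2\le\int_B(v\log v-\Psi\log\Psi)(v-\Psi)^+\le0.
\]
Thus $v(x_0)\le\Psi(x_0)$.
\end{proof}

For $w\in\Sigma$ and $u=W+w$, define $F=(F_j)_j\in\R^{2k}$ and $T=(T_j)_j\in\R^k$ by
\[
F_j=-\frac1{\pi e^2}\big(\langle\widetilde S(u),Z_{j,1}\rangle,\langle\widetilde S(u),Z_{j,2}\rangle\big),\qquad
T_j=-\frac1{2\pi e^2}\langle\widetilde S(u),Z_{j,0}\rangle.
\]
They measure the force on the $j$-th Gausson and its exchange of mass with the others. When they vanish, we recover the original problem.

\begin{corollary}\label{recover}
Let $w$ solve \eqref{mod} with $\|w\|\le r_0$, and let $u=W+w$. Then
\[
\|w\|+|w|_\infty\le C\sigma,\quad |u|\le\phi,\quad S(u)=-Pw,\quad |Pw|_2\le C(|F|+|T|).
\]
If $F=0$ and $T=0$, then $u$ solves \eqref{main} and satisfies (C1)--(C3) with centers $a_j$ and with $\theta_j$ in place of $\beta_j$.
\end{corollary}
\begin{proof}
The first bound follows from Lemma \ref{lemE} and Proposition \ref{apriori}. It gives $|u|\le3\le\phi$ where $\rho\le3$, and $|u|\le e^{-1}$ where $\rho\ge3$. In the latter set $Pw=0$. Lemma \ref{decay} on $B(x,\rho(x)-3)$ therefore gives
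\[
|u(x)|\le e^{-(\rho(x)-3)^2/16}\le\phi(x)\qquad\text{if}\ \ \rho(x)>3.
\]
Hence $S(u)=\widetilde S(u)=-Pw$. The matrix $\langle\chi_lZ_{l,\mu},Z_{j,\nu}\rangle$ converges to a positive diagonal matrix, which gives the last bound.

Now let $F=0$ and $T=0$. Then $S(u)=0$, and (C1) and (C3) are clear. On $B(0,4)$ the function $e^{-i\theta_j}u(a_j+\cdot)$ tends uniformly to $U>0$. By elliptic regularity the convergence holds in $C^2(\overline{B(0,3)})$. So $|u|$ has exactly one critical point in $\overline{B(a_j,3)}$, a maximum at distance $o(1)$ from $a_j$. In $\{\rho>3,\ u\ne0\}$, $|u|$ is smooth and strictly subharmonic by Lemma \ref{decay}. This proves (C2).
\end{proof}

We next compute $F$ and $T$. Let $\mathcal N_j=\{l\ne j:d_{jl}\le1.1\,d\}$.

\begin{proposition}\label{force}
Fix $M>0$. The following hold uniformly for $w\in\Sigma$ with $\|w\|\le M\sigma$.
\begin{itemize}
\item[(i)] We have
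\begin{align*}
F_j&=\eps^2a_j+\sum_{l\ne j}\gamma(d_{jl})\cos\alpha_{jl}\,(a_l-a_j)+o(d)\big(\eps^2+\gamma(d)\big),\\
T_j&=\sum_{l\ne j}\gamma(d_{jl})\sin\alpha_{jl}+o(1)\big(\eps^2+\gamma(d)\big).
\end{align*}
\item[(ii)] If moreover $\eps d^4\to0$ and $\cos(\theta_l-\theta_j)=0$ for all $l\in\mathcal N_j$, then
\[
F_j=\eps^2a_j+\sum_{l\in\mathcal N_j}\pi d_{jl}^{-2}\gamma(d_{jl})(a_l-a_j)+o(d)(\eps^2+\delta^2).
\]
\end{itemize}
\end{proposition}
\begin{proof}
Put $\zeta=u-W_j$ and let $Z=Z_{j,\nu}$. By \eqref{taylor},
\begin{equation}\label{four}
\begin{split}
\langle\widetilde S(u),Z\rangle={}&\langle E_j,Z\rangle+\langle\zeta,\mathcal L_jZ\rangle+\langle(\rho^2+\eps^2|x|^2)(u-\Pi u),Z\rangle\\
&-\langle W_jG(\zeta/W_j),Z\rangle.
\end{split}
\end{equation}

\emph{Step 1: the first three terms.} By \eqref{Ej} and $\int x_1^2U^2=\pi e^2/2$, the first term contributes $(1+o(1))\eps^2a_j$ to $F_j$ and nothing to $T_j$. By \eqref{pair}, $\int|\zeta|(1+|y_j|)^2|W_j|\le C\sigma$. So by \eqref{LZ} the second term is $O(|\eps|\sigma)$ for $\nu=1,2$, and $O(\sigma^2)$ for $\nu=0$. Finally,
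\[
|u-\Pi u|\le\big(|w|-\tfrac34\phi\big)^+\le|w|^2/\phi,\qquad |Z|\le C\phi,
\]
so the third term is $O(\|w\|^2)=O(\sigma^2)$.

\emph{Step 2: the last term away from the midpoints.} For $l\in\mathcal N_j$ let $B_l=B(\frac12(a_j+a_l),d/10)$. These discs are disjoint. We use Lemma \ref{lemG} (ii), the doubling property of $r\ell(r)$, and $\ell(|W_l|/|W_j|)\le C(1+|y_j|^2)$. They give
\[
|W_jG(\zeta/W_j)||Z|\le C\sum_{l\ne j}(1+|y_j|)^3|W_j||W_l|+C(1+|y_j|)|W_j||w|\,\ell\Big(\frac{|w|}{|W_j|}\Big).
\]
By \eqref{pair}, the integral of the sum outside $\bigcup_{l\in\mathcal N_j}B_l$ is at most $Cd^4e^{-0.26d^2}\le\delta^2$. Consider the other term. Where $|y_j|\le4\rho$ we use $\ell(r)\le r$, and its integral is at most $C\|w\|^2$. Where $|y_j|>4\rho$, the nearest center is not $a_j$, so $|y_j|\ge4d/5$. There we use $\ell(r)\le r^{1/2}$ and Young's inequality to bound it by $C|w|^2+C(1+|y_j|)^4|W_j|^2$. Altogether, the region outside the discs contributes $O(\sigma^2)$ to the last term of \eqref{four}.

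\emph{Step 3: the last term near the midpoints.} Let $l\in\mathcal N_j$ and $n\ne j,l$. The squared distance from $a_n$ to $\frac12(a_j+a_l)$ is at least $d^2-d_{jl}^2/4>(0.8d)^2$. Hence $|y_n|\ge0.7d$ and $\rho\ge0.4d$ in $B_l$, so that
\[
\int_{B_l}|\zeta-W_l|^2\le Cd^{-2}\sigma^2.
\]
Also $|W_j|^2\ell(|W_l/W_j|)^2\le C|W_j||W_l|e^{-|\tau|/2}$. By Lemma \ref{lemG} (iii) and \eqref{layer}, for each $\eta>0$,
\[
\int_{B_l}|W_j|^2\big|G(\zeta/W_j)-G(W_l/W_j)\big|\le C\eta\delta^2+C_\eta d^{-2}\sigma^2.
\]
The left side is therefore $o(\sigma^2)$. Since $|y_j|\le d$ in $B_l$, the three steps and \eqref{small} give
\begin{equation}\label{FT}
\begin{aligned}
F_j&=\eps^2a_j+\frac1{\pi e^2}\sum_{l\in\mathcal N_j}\int_{B_l}|W_j|^2\Re G\Big(\frac{W_l}{W_j}\Big)y_j+o(d)(\eps^2+\delta^2),\\
T_j&=\frac1{2\pi e^2}\sum_{l\in\mathcal N_j}\int_{B_l}|W_j|^2\Im G\Big(\frac{W_l}{W_j}\Big)+O(\sigma^2).
\end{aligned}
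\end{equation}

\emph{Step 4: the pair integrals.} In the coordinates \eqref{pair} we have $|W_j|^2=|W_j||W_l|e^{-\tau}$ and $y_j=\frac12(a_l-a_j)+O(|\xi|)$. Moreover,
\begin{equation}\label{profile}
\begin{split}
e^{-\tau}G(e^{\tau+i\alpha})&=(e^{-\tau}+e^{i\alpha})\log(1+2e^\tau\cos\alpha+e^{2\tau})-2\cos\alpha\\
&=\mathbf 1_{\{\tau>0\}}(2\tau e^{i\alpha}-2\cos\alpha)+G_0(\tau,\alpha),
\end{split}
\end{equation}
where $G_0$ is continuous in $\alpha$ and $|G_0|\le Ce^{-|\tau|/2}$. In particular \eqref{profile} equals $2d_{jl}\xi_1^+e^{i\alpha}+O(1)$. Since $\int_{\R^2}2\xi_1^+e^{-|\xi|^2}d\xi=\sqrt\pi$ and $\eps d_{jl}\to0$,
\[
\int_{B_l}|W_j|^2G(W_l/W_j)=2\pi e^2\gamma(d_{jl})\big(e^{i\alpha_{jl}}+o(1)\big).
\]
The part $O(|\xi|)$ of $y_j$ contributes $O(\gamma(d))$ to $F_j$. As $\gamma(d_{jl})=o(\gamma(d))$ for $l\notin\mathcal N_j$, we obtain (i).

Under the assumptions of (ii), $\alpha=\pm\pi/2+O(|\eps|d^2)$ modulo $2\pi$ in $B_l$. So the real part of the first term in the last line of \eqref{profile} contributes $O(|\eps|d^4e^{-d^2/4})=o(d\delta^2)$ to $F_j$. For the second term we take $\tau$ as the variable in place of $\xi_1$, and note that
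\[
\int_\R\Re G_0\big(\tau,\pm\tfrac\pi2\big)d\tau=\int_\R e^{-\tau}\log(1+e^{2\tau})\,d\tau=\int_0^\infty\frac{\log(1+r^2)}{r^2}\,dr=\pi.
\]
By dominated convergence, the contribution of this term to $F_j$ is
\[
\frac1{\pi e^2}\,e^{2-d_{jl}^2/4}\,\frac{\pi^{3/2}}{d_{jl}}\Big(\frac{a_l-a_j}2+o(d)\Big)=\pi d_{jl}^{-2}\gamma(d_{jl})(a_l-a_j)+o(d\delta^2).
\]
Together with \eqref{FT} this proves (ii).
\end{proof}

We finish the section by solving \eqref{mod} together with a finite dimensional equation. Let $Q$ be a closed ball centered at $0$ in a Euclidean space $Y$. For small $\eps\ne0$, let $q\mapsto p_\eps(q)$, $q\in Q$, be a continuous family of configurations that satisfies \eqref{regime} uniformly as $\eps\to0$. Let $\Lambda_\eps:\R^{3k}\to Y$ be linear.

\begin{proposition}\label{exist}
Assume that for every $M>0$ we have $\Lambda_\eps(F,T)\to q$ as $\eps\to0$, uniformly for $q\in Q$ and $\|w\|\le M\sigma$. Then for small $\eps\neq0$ there are $q_\eps\in Q$ and a solution $w_\eps$ of \eqref{mod} at $p_\eps(q_\eps)$ such that
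\[
\|w_\eps\|\le r_0,\qquad\Lambda_\eps(F,T)=0,\qquad q_\eps\to0.
\]
Suppose in addition that a group acts on functions through orthogonal maps of $\R^2$ and of $\C$. If for every $q$ it preserves $W$ and the set of centers, and commutes with $D^2$ and $P$, then $w_\eps$ can be chosen invariant.
\end{proposition}
\begin{proof}
Let $X=\Sigma$, or the subspace of invariant functions in the second case. For $t\in[0,1]$ consider the system
\begin{equation}\label{homotopy}
-D^2w-N_t(w)+Pw+(1-t)E=0,\qquad (1-t)\Lambda_\eps(F,T)+tq=0
\end{equation}
on the closure of the bounded open set
\[
\mathcal O=\{(w,q)\in X\times\operatorname{int}Q:\ \|w\|<r_0\}.
\]
Here the norm and all other objects are taken at $p_\eps(q)$.

The operator $A=-D^2+1+\rho^2$ is an isomorphism from $\Sigma$ to its dual, and it depends continuously on $q$. The first equation can be written as
\[
w=A^{-1}\big[N_t(w)+(1+\rho^2)w-Pw-(1-t)E\big].
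\]
We have $|g(x,z)+\rho^2z|\le C(|z|^{3/4}+|z|^2)+C(1+\rho^2)\phi$, and $\Sigma$ embeds compactly into $L^{3/2}\cap L^4$. Hence the bracket is a continuous compact map of $(t,w,q)$ into $L^2$. The right side takes values in $X$, because $f$ and $\Pi$ commute with orthogonal maps of $\C$. So \eqref{homotopy} is a compact perturbation of the identity in $X\times Y$.

By Lemma \ref{lemE} and Proposition \ref{apriori}, a solution in $\overline{\mathcal O}$ satisfies $\|w\|\le C\sigma$. The second equation then gives $q=o(1)$. Thus no solution lies on $\partial\mathcal O$, and the Leray--Schauder degree does not depend on $t$.

At $t=1$ the only solution is $(0,0)$. We restrict to a small product of balls around it and replace $q$ by $sq$, $s\in[0,1]$, in the first equation. This creates no new solution. At $s=0$ the map is odd in $(w,q)$. By Borsuk's theorem \cite{De}, an odd compact perturbation of the identity has odd degree on a bounded symmetric neighborhood of $0$ if it has no zero on the boundary. Hence \eqref{homotopy} has a solution at $t=0$.
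\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

Here $\cos\vartheta\ge0$. Hence the function
\[
\Gamma(r)=c_k\big(\cos\vartheta+\pi r^{-2}\big)\gamma(r)
\]
is positive and decreases strictly to $0$ for large $r$. For $q\in Q=[-\frac12,\frac12]$ and small $\eps\ne0$, let $d$ be the large solution of
\begin{equation}\label{kepler}
\Gamma(d)=\eps^2(1-q).
\end{equation}
Define $p_\eps(q)$ by
\[
a_j=\frac{d}{2\sin(\pi/k)}\,\mathbf e_j,\qquad\theta_j=j\vartheta,
\]
with indices read modulo $k$. Uniformly in $q$ we have $d/L_\eps\to1$ and $\eps d^4\to0$, so \eqref{regime} holds.

\begin{lemma}\label{radial}
For each $M>0$ we have $F_k=\eps^2(qa_k+o(d))$, uniformly for $q\in Q$ and $\|w\|\le M\sigma$.
\end{lemma}
\begin{proof}
Nonadjacent vertices are at distance at least $\sqrt2\,d$. Hence $\mathcal N_k=\{1,k-1\}$ and $\sum_{l\in\mathcal N_k}(a_l-a_k)=-c_ka_k$. If $\cos\vartheta>0$, then $\gamma(d)\le C\eps^2$ and $\cos\alpha_{kl}\to\cos\vartheta$ for $l\in\mathcal N_k$, and we use Proposition \ref{force} (i). If $\cos\vartheta=0$, then $\delta^2\le C\eps^2$, and we use Proposition \ref{force} (ii). In both cases $F_k=(\eps^2-\Gamma(d))a_k+o(\eps^2d)$.
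\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Consider the group generated by
\[
(\mathsf Rw)(x)=e^{-i\vartheta}w(\mathcal R_{2\pi/k}x),\qquad(\mathsf Cw)(x)=\overline{w(x_1,-x_2)}.
\]
Both maps commute with $D^2$, and $\mathsf RW_{j+1}=W_j$, $\mathsf CW_j=W_{-j}$. They permute the triples $(\chi_jZ_{j,\nu})_\nu$ up to orthogonal matrices, so they commute with $P$. By Lemma \ref{radial}, Proposition \ref{exist} applies with
\[
\Lambda_\eps(F,T)=\frac{2\sin(\pi/k)}{\eps^2L_\eps}\,F_k\cdot\mathbf e_k.
\]
We obtain $q_\eps\to0$ and an invariant solution $w_\eps$ of \eqref{mod} with $F_k\cdot\mathbf e_k=0$. Put $u_\eps=W+w_\eps$.

The function $\widetilde S(u_\eps)$ is invariant, while $Z_{k,0}$ and $Z_{k,2}$ change sign under $\mathsf C$. Hence $T_k=0$ and $F_k=0$. Invariance under $\mathsf R$ then gives $F=0$ and $T=0$. By Corollary \ref{recover}, $u_\eps$ solves \eqref{main} and satisfies (i). Part (iii) is \eqref{kepler} with $q=q_\eps$.

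It remains to compute the winding number for $k\ge3$. On the side $[a_j,a_{j+1}]$ put
\[
V_j=e^{ij\vartheta}\big(U(y_j)+e^{i\vartheta}U(y_{j+1})\big).
\]
Since $\cos\vartheta\ge0$, we have $|V_j|\ge\max\{U(y_j),U(y_{j+1})\}\ge e^{-d^2/8}$. Since $\eps d^2\to0$, it follows that $W_j+W_{j+1}=(1+o(1))V_j$. The other centers are at distance at least $\sqrt3\,d/2$ from this side, and $|w_\eps|_\infty\le C\sigma=o(e^{-d^2/8})$. Therefore $u_\eps=(1+o(1))V_j\ne0$ on the side. The argument of $V_j$ changes by $\vartheta+o(1)$ along it. So the winding number is $m+o(1)$, and being an integer it equals $m$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}

Here $\cos\vartheta<0$. Suppose that the theorem is false. Then there is a sequence of triples $(\eps,R,u)$, whose index we omit, such that $u$ solves \eqref{main} and
\[
R\to\infty,\qquad\|u-V\|_{H^1}\to0,\qquad V:=\sum_je^{ij\vartheta}U(\cdot-R\mathbf e_j).
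\]
We first bring this sequence into the setting of Section \ref{sec2}.

\begin{lemma}\label{modul}
We have $\eps R\to0$ and $\sup_{B(0,20R)}|u-V|\to0$. There are configurations with $a_j=R\mathbf e_j+o(1)$ and $\theta_j=j\vartheta+o(1)$ such that $P(u-W)=0$.
\end{lemma}
\begin{proof}
The function $v(y)=u(R\mathbf e_k+y)$ tends to $U$ in $H^1_{\rm loc}$. In the sense of distributions,
\[
2i\eps R\,(\mathbf e_k^\perp+y^\perp/R)\cdot\nabla v=\Delta v+f(v)\to0,\qquad(\mathbf e_k^\perp+y^\perp/R)\cdot\nabla v\to\partial_2U\ne0.
\]
Hence $\eps R\to0$. The equation now shows that $u-V$ is uniformly bounded in $H^2$ on unit discs centered in $B(0,20R)$. Interpolation with the $L^2$ convergence gives the uniform convergence.

Let $a_j=R\mathbf e_j+z_j$ and $\theta_j=j\vartheta+t_j$, with $|z_j|,|t_j|\le1$. In the notation of the proof of Proposition \ref{apriori}, uniformly in $(z,t)$,
\[
\langle u-W,\chi_jZ_{j,\nu}\rangle\to\langle e^{-it_j}U(\cdot+z_j)-U,\chi Z_\nu\rangle.
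\]
The limit is a smooth map of $(z,t)$ with values in $\R^{3k}$. It vanishes at the origin and has an invertible derivative there. By the Brouwer degree, the left side has a zero $(z,t)=o(1)$.
\end{proof}

These configurations satisfy \eqref{regime}, with $d=2R\sin(\pi/k)+o(1)$. We know nothing about the decay of $u$ at infinity, so we cut it off.

\begin{lemma}\label{cutoff}
There is $w\in\Sigma$ with $\|w\|\le C\sigma$ for which $F=O(\delta^2)$.
\end{lemma}
\begin{proof}
In $B(0,20R)$ we have $|\eps x|\le1$ and $|u|\le3$, and $|u|\le e^{-1}$ where $\rho\ge3$. If $|x|\le7R$ and $\rho(x)>3$, then $B(x,\rho(x)-3)\subset B(0,20R)$. As in Corollary \ref{recover}, the second case of Lemma \ref{decay} gives $|u|\le\phi$ in $B(0,7R)$.

Take a smooth function $0\le\eta\le1$, bounded in $C^2$ uniformly in $R$, which equals $1$ on $B(0,6R)$ and vanishes outside $B(0,6R+1)$. Then $|\eta u|\le\phi$, and so
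\[
h:=\widetilde S(\eta u)=S(\eta u)=-2\nabla\eta\cdot Du-u\Delta\eta-uf(\eta).
\]
For $6R-1\le|x|\le6R+2$ we have $\rho\ge5R-2$, and hence $|u|+|f(u)|\le Ce^{-3R^2/4}$. Interior gradient estimates give $|h|\le Ce^{-3R^2/4}$. Since $d\le2R+1$, we have $\delta\ge e^{-3R^2/5}$. Therefore $|h|_2\le\delta$. The $L^2$ norm of each $Z_{j,\nu}$ on the support of $h$ is also at most $\delta$. So $F=O(\delta^2)$ for $w=\eta u-W$.

We have $w\to0$ in $H^1$ and $|w|\le2\phi$, which imply $\|w\|\to0$. Also $Pw=0$, so that $-D^2w-N(w)+Pw=h-E$. Proposition \ref{apriori} gives $\|w\|\le C\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We compute $\sum_ja_j\cdot F_j$ from Lemma \ref{cutoff} and Proposition \ref{force} (i). Since $\alpha_{lj}=-\alpha_{jl}$, we find
\begin{equation}\label{virial}
\eps^2\sum_j|a_j|^2-\sum_{j<l}d_{jl}^2\,\gamma(d_{jl})\cos\alpha_{jl}=o(d^2)\big(\eps^2+\gamma(d)\big).
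\end{equation}
This implies $\eps^2\le C\gamma(d)$, and therefore $\eps d^2\to0$. Hence $\cos\alpha_{jl}\to\cos\vartheta<0$ for adjacent vertices. One adjacent pair has $d_{jl}=d$, and nonadjacent pairs have $\gamma(d_{jl})=o(\gamma(d))$. So the left side of \eqref{virial} is at least $cd^2(\eps^2+\gamma(d))$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec5}

Assume (B1) and (B2). Let $Y$ be the orthogonal complement of $(b^\perp,0)$ and $(0,\mathbf1)$ in $\R^{2k}\times\R^k$, and let $\Lambda$ be the orthogonal projection onto $Y$. We first solve all but two of the equations $F=0$, $T=0$.

\begin{lemma}\label{almost}
For small $\eps\ne0$ there are a configuration $(a,\theta)$, a solution $w$ of \eqref{mod} with $\|w\|\le r_0$, and numbers $\mu,\mu'\in\R$ such that $F=\mu b^\perp$ and $T=\mu'\mathbf1$. As $\eps\to0$ we have $a/L_\eps\to b$, $\theta\to\beta$, and $\eps^{-2}\gamma(d_{jl})\to\kappa_{jl}$ for $j\sim l$.
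\end{lemma}
\begin{proof}
Write $\mathcal B=(\mathcal B^1,\mathcal B^2,\mathcal B^3)$. By antisymmetry, $\sum_j(b_j')^\perp\cdot\mathcal B^1_j=0$ and $\sum_j\mathcal B^2_j=0$ identically. Differentiating at the zero $(b,\beta,\kappa)$ shows that the range of $\mathcal B'(b,\beta,\kappa)$ lies in $Y\times\R^{\mathcal E}$. By (B2), this derivative restricts to an automorphism of $Y\times\R^{\mathcal E}$. The inverse function theorem gives a smooth map $(q,s)\mapsto(b',\beta',\kappa')$, defined near the origin of $Y\times\R^{\mathcal E}$ and equal to $(b,\beta,\kappa)$ there, along which
\[
\Lambda(\mathcal B^1,\mathcal B^2)=q,\qquad|b'_j-b'_l|=1+s_{jl}\quad\text{for}\ \ j\sim l.
\]
Let $Q\subset Y$ be a small closed ball centered at $0$. For $q\in Q$ and $j\sim l$, let $L_\eps(1+s_{jl})$ be the large solution $r$ of $\gamma(r)=\eps^2\kappa'_{jl}(q,0)$. Then $s\to0$ uniformly as $\eps\to0$. Define $p_\eps(q)$ by
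\[
a=L_\eps b'(q,s),\qquad\theta=\beta'(q,0).
\]
For $j\sim l$ we have $\gamma(d_{jl})=\eps^2\kappa'_{jl}(q,0)$. For the other pairs $d_{jl}\ge(1+c)L_\eps$ if $Q$ is small, so $\gamma(d_{jl})=o(\eps^2)$. Also \eqref{regime} holds and $\eps d^2\to0$. By Proposition \ref{force} (i),
\[
\Lambda_\eps(F,T):=\Lambda\Big(\frac F{\eps^2L_\eps},\frac T{\eps^2}\Big)\to q
\]
uniformly for $q\in Q$ and $\|w\|\le M\sigma$. Now apply Proposition \ref{exist}.
\end{proof}

The last two equations follow from the gauge and rotation invariance of \eqref{main}. The modified problem is not rotation invariant, but Corollary \ref{recover} removes the modification before $F$ and $T$ are known to vanish.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $u=W+w$ be given by Lemma \ref{almost}. By Corollary \ref{recover}, $S(u)=-Pw$, which is supported in $\{\rho\le1\}$. We claim that
\begin{equation}\label{noether}
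\langle S(u),iu\rangle=\langle S(u),x^\perp\cdot\nabla u\rangle=0.
\end{equation}
Indeed, $u\in H^2_{\rm loc}$, and we integrate by parts in a large disc $B(0,r)$. In the first pairing the interior terms vanish or are angular derivatives. In the second they form the angular derivative of $\frac12(|\nabla u|^2+|u|^2-|u|^2\log|u|^2)$. So only boundary terms remain, and they are bounded by $Cr\int_{\partial B(0,r)}(|\nabla u|^2+|u|^2)$. Since $u\in H^1$, this quantity tends to $0$ along a sequence $r\to\infty$.

Since $\|w\|\to0$, $\eps L_\eps\to0$ and $a/L_\eps\to b$, we have, in the norm of $L^2(\{\rho\le1\})$,
\[
iu=\sum_jZ_{j,0}+o(1),\qquad L_\eps^{-1}x^\perp\cdot\nabla u=-\sum_j(b_j^\perp\cdot y_j)W_j+o(1).
\]
Hence \eqref{noether} and Corollary \ref{recover} give
\[
\Big|\sum_jT_j\Big|+\Big|\sum_jb_j^\perp\cdot F_j\Big|\le o(1)|Pw|_2\le o(1)(|F|+|T|).
\]
As $F=\mu b^\perp$ and $T=\mu'\mathbf1$, it follows that $\mu=\mu'=0$. Corollary \ref{recover} completes the proof.
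\end{proof}

\appendix
\section{Some examples and consequences}

\subsection{Chains and clusters without symmetry}

\begin{corollary}
For every $k\ge2$ and small $\eps\ne0$, equation \eqref{main} has a cluster solution with phases $0$ and $a_{j,\eps}/L_\eps\to(j-\frac{k+1}2,0)$. It also has a cluster solution with $k=16$ such that the identity is the only isometry of $\R^2$ preserving $|u_\eps|$.
\end{corollary}
\begin{proof}
Suppose that (B1) holds with $\beta=0$ and that the graph $\mathcal E$ is a tree. Then the linearization of $\mathcal B$ decouples. The phase block is a graph Laplacian with positive weights, so its kernel is spanned by $\mathbf1$. The other two blocks form the Lagrange system for $\frac12\sum|b'_j|^2$ under the independent constraints $|b'_j-b'_l|=1$, $j\sim l$. The constraint manifold is parametrized by the centroid $\bar b'$ and the direction angles $\varphi_e$ of the edges. On it,
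\[
\sum_j|b'_j|^2=k|\bar b'|^2+I(\varphi),\qquad I:=\frac1k\sum_{j<l}|b'_j-b'_l|^2.
\]
So (B2) holds if the kernel of the Hessian of $I$ consists of the common rotations.

For the chain, (B1) holds with $\kappa_{j,j+1}=j(k-j)/2$. Here
\[
I=\text{const}+\sum_{e\ne e'}n_{ee'}\cos(\varphi_e-\varphi_{e'})
\]
with all $n_{ee'}>0$, and all angles are equal at $b$. This gives (B2).

For the second example take unit vectors with $10v_1+15v_2+21v_3=0$. Let $b$ consist of $b_0=0$ and the points $jv_\nu$, $1\le j\le n_\nu$, where $(n_1,n_2,n_3)=(4,5,6)$. We have $v_1\cdot v_2=\frac{29}{75}<\frac12$, and the other two scalar products are negative. So points on different arms are at distance greater than $1$, and $\mathcal E$ is a tree with three arms. Condition (B1) holds if the edge from $(j-1)v_\nu$ to $jv_\nu$ has weight $j+\dots+n_\nu$. Write
\[
I=\sum_j|b'_j-b'_0|^2-\frac1k\Big|\sum_j(b'_j-b'_0)\Big|^2.
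\]
Both terms, with their signs, are maximal at $b$. As for the chain, the Hessian of the first vanishes only on rigid rotations of the three arms, say with speeds $t_1,t_2,t_3$. On these, the Hessian of the second vanishes only if $10t_1v_1+15t_2v_2+21t_3v_3=0$, that is, if $t_1=t_2=t_3$. So (B2) holds, and Theorem \ref{th3} applies.

By (C2), an isometry preserving $|u_\eps|$ permutes the $16$ peaks and induces an automorphism of the tree. The arms have different lengths, so it fixes every peak. The peaks are not collinear, so it is the identity.
\end{proof}

\subsection{Higher dimensions and soliton resolution}

If $\psi$ solves \eqref{NLS}, then $\psi(t,x)\exp\{\frac{N-2-|x'|^2}2\}$, $x'\in\R^{N-2}$, solves the same equation in $\R^N$. Thus the rotating clusters of Theorems \ref{th1} and \ref{th3} exist in every dimension $N\ge2$.

In his discussion of soliton resolution for \eqref{NLS}, Ferriere \cite{F2} lists Gaussons, excited states and Gaussian solutions as the known non-scattering structures. Any resolution theorem needs a longer list.

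\begin{corollary}
Let $\psi$ be a rotating wave given by Theorem \ref{th1} or \ref{th3}. There is no decomposition
\[
\psi(t)=\sum_{n=1}^J\psi_n(t,\cdot-x_n(t))+o(1)\quad\text{in}\ L^2\ \text{as}\ t\to\infty,
\]
in which $|x_n(t)-x_{n'}(t)|\to\infty$ for $n\ne n'$, and each $|\psi_n(t)|$ either is a fixed nonzero function in $L^2$ or stays in an $L^2$-compact set of nonzero Gaussians.
\end{corollary}
\begin{proof}
By (C3), $|\psi(t)|$ is bounded by a fixed function in $L^2$. So each $x_n(t)$ is bounded for large $t$, and $J=1$. Let $t\to\infty$ along $t_0+\pi|\eps|^{-1}\mathbb N$. We find that either $|u_\eps|$ is a Gaussian, or all its rotations are translates of one function. Both contradict (C2), since a small nontrivial rotation of a set of $k\ge2$ points is not a translate of that set.
\end{proof}

\end{document}
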